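# Testing for Subvectors under Weak Instruments: Size and Optimality of Conditional Anderson–Rubin Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests on some of the coefficients of a homoskedastic Gaussian instrumental variables regression, when the $m$ remaining coefficients may be weakly identified. The subvector Anderson–Rubin statistic is the smallest of $m+1$ latent roots. Guggenberger, Kleibergen and Mavroeidis (2019) compare it with a conditional quantile evaluated at the largest root, and Hoekstra and Windmeijer (2026) use the second-smallest root instead. The validity of both tests has only been checked numerically. We decide it, for the exact quantile, at every level $\alpha$ and in every dimension. The size is $\alpha$ when the third-smallest root or a larger one is used. With the second-smallest root, the size always exceeds $\alpha$ but stays below $1.18\,\alpha$. We then answer a question of Hoekstra and Windmeijer by constructing a test of size $\alpha$ that uses all roots. It attains the invariant power envelope to second order, and with many instruments and regressors it can have limiting power one where the earlier tests have limiting power zero. The construction remains exact for unknown covariance matrices and arbitrary rank hypotheses.

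## 1. Introduction

Instrumental variables regression is a standard tool for estimating causal effects. In the model
$$
y=X\beta+W\gamma+\varepsilon,\qquad W=Z\Pi+V,
$$
with $k$ instruments in $Z$ and $m<k$ endogenous regressors in $W$, one often needs inference on $\beta$ alone. The test of Anderson and Rubin (1949) for the full vector $(\beta,\gamma)$ is valid however weak the instruments are. Kleibergen (2002) and Moreira (2003) obtained score and conditional likelihood ratio tests with the same property. For $\beta$ alone, Guggenberger, Kleibergen, Mavroeidis and Chen (2012) showed that the Anderson–Rubin statistic, minimized over $\gamma$, may be referred to a chi-square law with $\nu:=k-m$ degrees of freedom. Other subvector tests were proposed by Kleibergen (2021) and by Londschien and Bühlmann (2024).

Our problem is to test $\mathcal H_0:\beta=\beta_0$ with fixed instruments and i.i.d. Gaussian errors. Until Section 5, the covariance matrix $\Omega$ of the rows of $(y-X\beta_0,W)$ is known. The $k\times(m+1)$ matrix
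$$
\Xi:=(Z'Z)^{-1/2}Z'(y-X\beta_0,W)\,\Omega^{-1/2}
$$
then has independent normal entries with unit variance. Under $\mathcal H_0$, its mean $M$ has rank at most $m$. Let $\ell_0\le\ell_1\le\dots\le\ell_m$ be the eigenvalues of $\Xi'\Xi$. The minimized statistic is $\ell_0$, and the chi-square test $\phi_{\chi^2}$ rejects when $\ell_0>q:=\chi^2_{\nu,1-\alpha}$.

This test is very conservative when $\gamma$ is weakly identified. To describe the available remedies, let $f_\nu$ be the $\chi^2_\nu$ density and let $c(y)$ be the $(1-\alpha)$-quantile of the density proportional to
$$
J_y(x):=f_\nu(x)(y-x)^{1/2},\qquad 0<x<y. \tag{1.1}
$$
This is an approximate conditional density of one root given another (James, 1969; Muirhead, 1978). For $j=1,\dots,m$, let $\phi_j$ reject when
$$
\ell_0>c(\ell_j).
$$

Guggenberger, Kleibergen and Mavroeidis (2019), henceforth GKM, proposed $\phi_m$. They rounded $c$ upwards to one decimal and verified the size by numerical integration and simulation, for $\alpha\in\{.01,.05,.10\}$ and $\nu\le20$. They expect validity to extend to many more cases (Guggenberger, Kleibergen and Mavroeidis, 2024, Comment 1 on Theorem 1). Hoekstra and Windmeijer (2026), henceforth HW, proposed the more powerful $\phi_1$ and support its validity by computed examples and simulations. They leave open how to condition feasibly on several roots. As far as we know, $\phi_{\chi^2}$ is the only one of these tests whose validity has been proved.

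We show that, for all $\alpha$, $\nu$ and $m$, the test $\phi_j$ has size $\alpha$ if and only if $j\ge2$. With exact quantiles, the GKM test is therefore valid precisely when $m\ge2$, and the HW test is never valid. The excess is small, however: a nominal 5% HW test has size at most 5.83% in every dimension. We also construct a valid test $\phi_*$ that uses all roots, and we prove that it is optimal to second order.

Our approach comes from Paindaveine, Remy and Verdebout (2020), who studied tests for an eigenvector $\theta$ of a covariance matrix when the eigengap vanishes. They showed that the standardized off-diagonal block $(I-\theta\theta')S\theta$ of the sample covariance matrix $S$ keeps its null law whatever the gap. They also showed that procedures calibrated for a large gap can fail in a limit described by a spiked Gaussian matrix.

In our problem, $\gamma$ is a weakly identified eigenvector. Indeed, under $\mathcal H_0$, the vector $\theta\propto\Omega^{1/2}(1,-\gamma')'$ lies in the kernel of $M'M$, and instruments are weak when the next eigenvalue is small. The off-diagonal block is again pivotal, but it cannot be computed because $\theta$ is unknown. We transfer its pivotality to observable quantities through interlacing. The spiked Gaussian limit then shows that rounding cannot repair $\phi_1$ for all $\nu$.

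Several ingredients are known. Conditioning at the true parameter value is due to Kleibergen (2002) and Moreira (2003). The associated secular equation is used for full-vector tests by Londschien (2025), following Kleibergen (2007). GKM use interlacing to pass from $m=1$ to general $m$, and Schott (1984) obtained the optimal constant critical values for rank tests.

Section 2 describes the pivotal structure. Section 3 treats size and Section 4 treats power. Section 5 covers unknown covariance matrices and general rank hypotheses. Section 6 gives a numerical example and Section 7 concludes. Proofs are collected in the appendix.

## 2. Preliminary results

Throughout, $m\ge1$, $\nu\ge1$ and $\alpha\in(0,1)$. Let $\kappa_0\le\dots\le\kappa_m$ be the eigenvalues of $M'M$. They determine the law of the roots, and the null hypothesis is $\kappa_0=0$. The *size* of a test is the supremum of its null rejection probability over $\kappa_1,\dots,\kappa_m$.

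We will often use the following fact: if the ratio of one density to another is nonincreasing, then the first law is stochastically smaller. It shows that the continuous function $c$ is increasing and smaller than $q$.

Let $(\theta,\Gamma)$ be an orthogonal matrix of eigenvectors of $M'M$, with $\theta$ associated with $\kappa_0$. Put $\xi:=\Xi\theta$ and $T:=\Xi\Gamma$, which are independent. Write the singular value decomposition of $T$ as
$$
T=\sum_{j=1}^m d_j^{1/2}u_jv_j',\qquad 0<d_1<\dots<d_m,
$$
where the $v_j$ are chosen as functions of $T'T$. Define
$$
g_j:=u_j'\xi,\qquad Q:=\|\xi\|^2-\|g\|^2,\qquad \tau(t):=t\Big(1+\sum_{j=1}^m\frac{g_j^2}{d_j-t}\Big).
$$
The $g_j$ are the standardized coordinates of the off-diagonal block $\Gamma'\Xi'\Xi\theta$.

**Lemma 2.1.**

(i) *Almost surely, $0<\ell_0<d_1<\ell_1<\dots<d_m<\ell_m$ and $Q=\tau(\ell_0)$. For $0<t<d_1$, we have $\ell_0>t$ if and only if $Q>\tau(t)$.*

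(ii) *Under $\mathcal H_0$, the variables $Q\sim\chi^2_\nu$, $g\sim\mathcal N(0,I_m)$ and $T$ are independent.*

(iii) *Under $\mathcal H_0$, given $d=(d_1,\dots,d_m)$, the roots have, on the region in (i), a density proportional to*
$$
\prod_{i=0}^m f_\nu(\ell_i)\prod_{0\le i<j\le m}(\ell_j-\ell_i)\prod_{i=0}^m\prod_{j=1}^m|\ell_i-d_j|^{-1/2}. \tag{2.1}
$$

Formula (2.1) is a Laguerre form of the Dixon–Anderson density; see Forrester and Rains (2005). It does not involve the $\kappa_j$. A statistician who observed $d$ would thus have exact conditional tests, whatever the strength of the instruments.

## 3. Null results

We begin with the tests that do not use the second-smallest root.

**Theorem 3.1.** *Let $m\ge2$. Under $\mathcal H_0$ and conditionally on $\ell_2,\dots,\ell_m$, the root $\ell_0$ is stochastically smaller than the law with density proportional to*
$$
f_\nu(x)\,(\ell_m-x)\prod_{j=2}^{m-1}(\ell_j-x)^{1/2},\qquad 0<x<\ell_2. \tag{3.1}
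$$
*Consequently, $\phi_2,\dots,\phi_m$ have size $\alpha$.*

This proves the validity of the GKM test for all $m\ge2$. It also shows that the largest root can be replaced with the third-smallest one.

The test $\phi_1$ behaves differently. With $I_0$ the modified Bessel function, put
$$
K:=\max_{z>0}\sqrt{2\pi z}\,e^{-z}I_0(z)=1.175\ldots
$$
The function being maximized solves $w''+2w'+w/(4z^2)=0$, so it is unimodal. Its mode is near $0.79$.

**Theorem 3.2.**

(i) *For all $\alpha$, $\nu$ and $m$,*
$$
\alpha<\operatorname{size}(\phi_1)\le\frac{K\alpha}{1+(K-1)\alpha}.
$$

(ii) *For every $\alpha$, there is $\alpha'>\alpha$ with the following property. If $0\le\epsilon_\nu=o(\sqrt\nu)$, then, for all large $\nu$ and all $m$, the test rejecting when $\ell_0>c(\ell_1+\epsilon_\nu)+\epsilon_\nu$ has size at least $\alpha'$.*

For $m=1$, the theorem concerns the GKM test itself. By (ii), rounding $c$ upwards to a fixed number of decimals, and interpolating on a grid of bounded mesh, does not give a valid test for all $\nu$. By (i), running $\phi_1$ at nominal level $\alpha/(K-(K-1)\alpha)$ always does. A nominal level of 4.28% guarantees 5%.

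We now turn to conditioning on all roots. For $s\in(0,\infty]^m$ and $0<t<\min_js_j$, let
$$
\Psi(t;s):={\rm P}\Big[\chi^2_\nu>t\Big(1+\sum_{j=1}^m\frac{\chi^2_{1,j}}{s_j-t}\Big)\Big],
$$
where the chi-square variables are independent. This function decreases continuously from one to zero in $t$, and it is symmetric and increasing in the $s_j$. Hence $\Psi(t;s)=\alpha$ has a unique solution $t=c_*(s)\le q$, which increases with $s$.

By Lemma 2.1, $c_*(d)$ is the exact null quantile of $\ell_0$ given $d$. Although $d_j$ is not observed, it is bounded by $\ell_j$. We therefore let $\phi_*$ reject when
$$
\ell_0>c_*(\ell_1,\dots,\ell_m),\qquad\text{that is, when}\qquad\Psi(\ell_0;\ell_1,\dots,\ell_m)<\alpha .
$$
This $p$-value is a tail probability of a linear combination of chi-square variables. Whatever $m$, it is a one-dimensional integral (Imhof, 1961).

**Theorem 3.3.**

(i) *The test $\phi_*$ has size $\alpha$. More precisely, under $\mathcal H_0$, we have ${\rm E}[\phi_*\mid d]\le\alpha$ and, whenever $d_1>q$,*
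$$
{\rm E}[\phi_*\mid d]\ge\alpha-\frac{\sqrt{\nu/(4\pi)}}{d_1-q}. \tag{3.2}
$$

(ii) *Its critical value is strictly smaller than those of $\phi_{\chi^2}$ and of every $\phi_j$ with $j\ge3$.*

In particular, $\phi_*$ is uniformly more powerful than the GKM test as soon as $m\ge3$. Note also that the bound (3.2) does not deteriorate with $m$.

## 4. Non-null and optimality results

When $k$ is fixed and $\kappa_1\to\infty$, all the tests above have the same limiting power. They differ at order $1/\kappa_1$, so this is the order at which we compare them.

The benchmark is an oracle. Given an alternative $M$, let $\bar\beta(M)$ be the largest power at $M$ among the tests based on $\Xi'\Xi$ whose rejection probability is at most $\alpha$ at the single null point $M(I-\theta\theta')$. These tests may depend on $M$. Thus $\bar\beta$ bounds the power of every level-$\alpha$ test that is invariant under rotations of the instruments. Let $f_{\nu,\kappa_0}$ denote the noncentral $\chi^2_\nu(\kappa_0)$ density.

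**Theorem 4.1.** *Fix $\alpha$, $k$, $m$ and $\kappa_0>0$. As $\kappa_1\to\infty$, uniformly in $\kappa_2,\dots,\kappa_m$:*

(i) ${\rm E}[\phi_*]=\bar\beta(M)-O(\kappa_1^{-2})$;

(ii) *for $j=1,\dots,m$,*
$$
{\rm E}[\phi_j]=\bar\beta(M)-qf_{\nu,\kappa_0}(q)\sum_{1\le i\le m,\ i\ne j}\frac1{\kappa_i}+o(\kappa_1^{-1}),
$$
*and the same holds for $\phi_{\chi^2}$ with the sum over $i=1,\dots,m$.*

Each ignored root thus causes a loss of power, and $\phi_*$ recovers all these losses. The next result shows how they accumulate when $m$ is large.

**Theorem 4.2.** *Fix $\alpha$. Let $k\to\infty$, with $m/k$ converging to a limit in $(0,1)$, $\kappa_1\ge10k$ and $\kappa_m=O(k)$.*

(i) *If $\kappa_0=0$, then ${\rm E}[\phi_*]\to\alpha$.*

(ii) *If $\kappa_0/\sqrt k\to\infty$, then ${\rm E}[\phi_*]\to1$.*

(iii) *If $\kappa_0=o(k)$, then ${\rm E}[\phi_{\chi^2}]\to0$ and $\max_j{\rm E}[\phi_j]\to0$.*

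Over the whole range $\sqrt k\ll\kappa_0\ll k$, the new test is consistent while the power of the GKM and HW tests tends to zero.

## 5. Extension to unknown covariance and arbitrary rank

Now let $\Xi$ be $k\times p$, with mean $M$ and independent normal rows having an unknown covariance matrix $\Sigma>0$. Let $S\sim\mathcal W_p(n,\Sigma)$, $n\ge p$, be an independent Wishart matrix. We test
$$
\mathcal H_0:\operatorname{rank}M\le r,\qquad 1\le r<\min(k,p).
$$
This is the rank problem of Anderson (1951). It includes tests of dimensionality in discriminant analysis and, after conditioning on one set of variables, tests for the number of nonzero canonical correlations.

Let $h_1\ge\dots\ge h_k$ be the eigenvalues of $\Xi S^{-1}\Xi'$. Consider the statistic $U:=\sum_{j>r}\varphi(h_j)$, where $\varphi$ is continuous and strictly increasing with $\varphi(0)=0$. The likelihood ratio, Lawley–Hotelling and Pillai statistics are of this form.

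To define critical values, take a $k\times(p-r)$ standard normal matrix $G$ and an independent $S_0\sim\mathcal W_{p-r}(n-r,I)$. For $s\in[0,\infty)^r$, put
$$
B:=I_k+GS_0^{-1}G',\qquad D_s:=\operatorname{diag}(s_1,\dots,s_r,0,\dots,0).
$$
Let $U^*(s)$ be the statistic computed from the eigenvalues of $B^{1/2}(I_k+D_s)B^{1/2}-I_k$, and let $c_U(s)$ be its $(1-\alpha)$-quantile.

**Theorem 5.1.** *The test rejecting when $U>c_U(h_1,\dots,h_r)$ has size $\alpha$. Moreover, $c_U(s)<\bar c_U$ for every $s$, where $\bar c_U$ is the smallest constant critical value giving level $\alpha$.*

The classical rank tests can therefore be uniformly improved at every level and in every dimension. For $r=p-1$, the $p$-value is
$$
{\rm P}\Big[\chi^2_{k-r}>h_p\Big(\chi^2_{n-r}+\sum_{j=1}^r\frac{1+h_j}{h_j-h_p}\,\chi^2_{1,j}\Big)\Big],
$$
with the $h_j$ held fixed. This gives a version of $\phi_*$ that is valid in finite samples when $\Omega$ is estimated from the reduced-form residuals.

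## 6. Numerical example

For $\nu=2$, the $p$-value of $\phi_*$ has the closed form
$$
e^{-\ell_0/2}\prod_{j=1}^m(1-\ell_0/\ell_j)^{1/2}.
$$
Take $k=6$, $m=4$ and the artificial roots $4.8,\ 10,\ 15,\ 22,\ 30$. The $p$-values of $\phi_{\chi^2}$, of the GKM test and of the HW test are $.091$, $.083$ and $.056$. That of $\phi_*$ is $.044$, so it is the only one of the four to reject at the 5% level.

## 7. Wrap up and perspectives

We determined which single-root conditional Anderson–Rubin tests are valid and bounded the size of the one that is not. We also obtained a valid test based on all roots that is optimal to second order.

Some questions remain. Theorem 3.2 does not contradict the numerical findings of GKM and HW, which concern rounded critical values with $\nu\le20$. We neither prove nor disprove the validity of $\phi_1$ with those tables. We do not claim that $\phi_*$ dominates $\phi_2$ or the level-corrected $\phi_1$, and the best choice for small $m$ and very weak instruments is open. Finally, our results assume Gaussian errors. The subsequence arguments of GKM are the natural route to asymptotic versions under moment conditions.

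## Appendix A. Technical proofs for Section 2

**Proof of Lemma 2.1.** Put $d_0:=0$, $b_0:=Q$ and $b_j:=g_j^2$. The roots are the nonzero eigenvalues of $\Xi\Xi'=TT'+\xi\xi'$. The determinant formula for a rank-one update gives
$$
1-\sum_{j=0}^m\frac{b_j}{t-d_j}=\prod_{i=0}^m\frac{t-\ell_i}{t-d_i}. \tag{A.1}
$$
The $b_j$ are almost surely positive. So the left-hand side has one zero between consecutive poles and one beyond $d_m$. On $(0,d_1)$, it equals $(\tau(t)-Q)/t$, and $\tau$ is increasing there. This proves (i).

Under $\mathcal H_0$, the vector $\xi$ is standard normal and independent of $T$, which gives (ii).

By (A.1), the map from $b\in(0,\infty)^{m+1}$ to the interlacing roots is a bijection, with
$$
b_j=\frac{\prod_i|\ell_i-d_j|}{\prod_{i\ne j}|d_i-d_j|},\qquad\sum_jb_j=\sum_i(\ell_i-d_i),\qquad\frac{\partial b_j}{\partial\ell_i}=\frac{b_j}{\ell_i-d_j}.
$$
Cauchy's determinant shows that the Jacobian is $\prod_{i<j}(\ell_j-\ell_i)$ times a function of $d$. Since $b$ has density proportional to $b_0^{\nu/2-1}\prod_{j\ge1}b_j^{-1/2}e^{-\sum_jb_j/2}$, we obtain (2.1). ∎

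## Appendix B. Technical proofs for Section 3

From now on, $C$ denotes a positive constant that may change between occurrences.

**Proof of Theorem 3.1.** Condition on $d$ and on $\ell_2,\dots,\ell_m$, and write $(x,y):=(\ell_0,\ell_1)$. By (2.1), the density of $(x,y)$ on $0<x<d_1<y<d_2$ is proportional to
$$
A(x)A(y)\,(xy)^{\nu/2-1}(y-x)\prod_{j=1}^2|(x-d_j)(y-d_j)|^{-1/2},
$$
where $A(t):=e^{-t/2}\prod_{j=2}^m(\ell_j-t)\prod_{j=3}^m(d_j-t)^{-1/2}$. Since $d_j>\ell_{j-1}$, we have, for $t<\ell_2$,
$$
(\log A)'(t)\le\rho(t):=-\frac12-\frac1{\ell_m-t}-\frac12\sum_{j=2}^{m-1}\frac1{\ell_j-t}.
$$
The function $\rho$ is decreasing and concave on $(0,\ell_2)$.

*A change of variables.* Define $w_0,w_1,w_2$ by
$$
\frac{(t-x)(t-y)}{t(t-d_1)(t-d_2)}=\frac{w_0}t+\frac{w_1}{t-d_1}+\frac{w_2}{t-d_2}.
$$
This maps the range of $(x,y)$ bijectively onto the open simplex. We have $w_0=xy/(d_1d_2)$ and $w_j\propto|(x-d_j)(y-d_j)|$ for $j=1,2$. The map is affine in $(x+y,xy)$, so its Jacobian is proportional to $y-x$. Hence $w$ has density proportional to $A(x)A(y)w_0^{\nu/2-1}(w_1w_2)^{-1/2}$.

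Write $w_1=(1-w_0)\eta$ and $w_2=(1-w_0)(1-\eta)$, and condition further on $\eta$. Put
$$
a:=\eta d_2+(1-\eta)d_1,\qquad b:=d_1+d_2-a,\qquad z:=bw_0 .
$$
The Jacobian $1-w_0$ cancels the factor $(1-w_0)^{-1}$ in $(w_1w_2)^{-1/2}$. Thus $z$ has density proportional to $z^{\nu/2-1}A(x)A(y)$ on $(0,b)$, where $x$ and $y$ are now functions of $z$.

*Comparison.* These functions satisfy
$$
(t-x)(t-y)=w_0(t-d_1)(t-d_2)+(1-w_0)\,t\,(t-a).
$$
With $\zeta:=d_1d_2/b$, this gives $x+y=a+z$ and $xy=\zeta z$. The right-hand side is negative at $t=a$, so $y>a$, and hence $x<z$. Also, $b<d_2$ and $ab-d_1d_2=\eta(1-\eta)(d_2-d_1)^2>0$. Therefore
$$
x<d_1<\zeta<a<y.
$$
Let dots denote derivatives in $z$. From $\dot x+\dot y=1$ and $\dot xy+x\dot y=\zeta$, we get
$$
\dot x=\frac{\zeta-x}{y-x}\in(0,1),\qquad\dot xx+\dot yy=x+y-\zeta>z .
$$
Concavity and monotonicity of $\rho$ now yield
$$
\frac{d}{dz}\log\{A(x)A(y)\}\le\dot x\rho(x)+\dot y\rho(y)\le\rho(\dot xx+\dot yy)\le\rho(z).
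$$
The density (3.1) is proportional to $z^{\nu/2-1}\exp\int_0^z\rho$. The ratio of the density of $z$ to (3.1) is thus nonincreasing on $(0,b)$, and it vanishes on $(b,\ell_2)$. Since $\ell_0<z$, averaging over $(d,\eta)$ proves the first claim.

For $j\ge2$, the ratio of (3.1) to $J_{\ell_j}$ is nonincreasing on $(0,\ell_j)$. Hence $\phi_j$ has size at most $\alpha$. As $\kappa_1\to\infty$, we have $d_1\to\infty$ and $\ell_0-Q\to0$ in probability, so ${\rm E}[\phi_{\chi^2}]\to\alpha$ under $\mathcal H_0$. Since $\phi_j\ge\phi_{\chi^2}$, the size equals $\alpha$. ∎

The upper bound in Theorem 3.2 uses the monic zonal polynomials $P_\lambda$, indexed by partitions $\lambda$. We need the following published facts.

**(Z1)** The roots have a density proportional to $F(\ell)\prod_if_\nu(\ell_i)\prod_{i<j}(\ell_j-\ell_i)$, where $F=\sum_\lambda a_\lambda P_\lambda$ and $a_\lambda$ is a positive multiple of $P_\lambda(\kappa_0,\dots,\kappa_m)$ (James, 1964). Thus $a_\lambda\ge0$ and, under $\mathcal H_0$, only partitions with at most $m$ nonzero parts occur.

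**(Z2)** We have $P_\lambda(x+z_0,\dots,x+z_m)=\sum_{\mu\subseteq\lambda}b_{\lambda\mu}x^{|\lambda|-|\mu|}P_\mu(z_0,\dots,z_m)$, with $b_{\lambda\mu}\ge0$ (Sahi, 2011).

**(Z3)** The branching rule (Macdonald, 1995, Chapter VI; Okounkov and Olshanski, 1997, Section 2) reads
$$
P_\lambda(z_0,\dots,z_m)=\sum_\mu\psi_{\lambda/\mu}\,z_m^{|\lambda|-|\mu|}P_\mu(z_0,\dots,z_{m-1}).
$$
The sum is over $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_m\ge\lambda_{m+1}$, and, with $\sigma(t):=(t+\frac12)/(t+1)$,
$$
\psi_{\lambda/\mu}=\prod_{1\le i\le j\le m}\ \prod_{l=0}^{\mu_j-\lambda_{j+1}-1}\frac{\sigma(\mu_i-\mu_j+\frac{j-i}2+l)}{\sigma(\lambda_i-\mu_j+\frac{j-i}2+l)} .
$$
Moreover, a zero argument may be dropped from $P_\lambda$, which vanishes if $\lambda$ has more nonzero parts than there are variables. In $n$ variables, adding one to each of the $n$ parts multiplies $P_\lambda$ by the product of the variables.

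**Lemma B.1.** *If $\lambda$ has at most $m$ nonzero parts and $0<u<\min_jr_j$, then*
$$
P_\lambda(u,r_1,\dots,r_m)\le K_m\,P_\lambda(0,r_1,\dots,r_m),\qquad K_m:=K\Big(1-\frac u{r_1}\Big)^{-1/2}\prod_{j=2}^m\Big(1-\frac u{r_j}\Big)^{-1}.
$$

**Proof.** Let $m=1$ and $\lambda=(N)$. By homogeneity, take $r_1=1$, and put $\epsilon:=1-u$. By (Z3), $P_\lambda(u,1)$ is proportional to ${\rm E}[(1-\epsilon Y)^N]$, with $Y\sim{\rm Beta}(\frac12,\frac12)$. Substituting $t=\epsilon Y$ gives
$$
\sqrt\epsilon\,\frac{P_\lambda(u,1)}{P_\lambda(0,1)}=\frac{\int_0^\epsilon t^{-1/2}(1-t)^{N-1/2}\big(1-\frac u\epsilon\frac t{1-t}\big)^{-1/2}dt}{\int_0^1t^{-1/2}(1-t)^{N-1/2}dt}.
$$
If $t\sim{\rm Beta}(\frac12,N+\frac12)$, then $t/(1-t)$ is distributed as a ratio $Y_1/Y_2$ of independent gamma variables with shapes $\frac12$ and $N+\frac12$. Condition on $b:=\epsilon Y_2/u$. The display becomes the expectation of
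$$
\frac1{\sqrt\pi}\int_0^be^{-s}s^{-1/2}(1-s/b)^{-1/2}ds=\sqrt{\pi b}\,e^{-b/2}I_0(b/2)\le K .
$$

Let $m\ge2$, and assume the result for $m-1$. In (Z3), write $\mu=(\tilde\mu,s)$ with $s=\mu_m$, and put $\tilde r:=(r_1,\dots,r_{m-1})$. Since $\lambda_{m+1}=0$, the partition $(\tilde\mu,0)$ also occurs in the sum.

Only the factors of $\psi_{\lambda/\mu}$ with $j=m$ depend on $s$. They are absent when $s=0$. Otherwise they are at most one, because $\sigma$ is increasing and $\mu_i\le\lambda_i$. Hence $\psi_{\lambda/(\tilde\mu,s)}\le\psi_{\lambda/(\tilde\mu,0)}$.

Let $\tilde\mu-s$ be obtained by subtracting $s$ from each part of $\tilde\mu$. The induction hypothesis gives
$$
P_\mu(u,\tilde r)=(ur_1\cdots r_{m-1})^sP_{\tilde\mu-s}(u,\tilde r)\le K_{m-1}\,u^sP_{\tilde\mu}(\tilde r).
$$
Therefore
$$
P_\lambda(u,r)\le K_{m-1}\sum_{\tilde\mu}\psi_{\lambda/(\tilde\mu,0)}\,r_m^{|\lambda|-|\tilde\mu|}P_{\tilde\mu}(\tilde r)\sum_{s\ge0}\Big(\frac u{r_m}\Big)^s=K_mP_\lambda(0,r).\qquad∎
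$$

For the lower bounds, we consider two models. Each gives eigenvalues $x<y$ of a $2\times2$ matrix and a variable $d$ between them.

* **Model W.** Take $m=1$, $\kappa_0=0$ and $\kappa_1=v$. Put $(x,d,y)=(\ell_0,d_1,\ell_1)$ and $f=f_\nu$.
* **Model G.** The matrix is $\begin{pmatrix}N&g\\g&d\end{pmatrix}$, with independent $N\sim\mathcal N(0,2)$, $g\sim\mathcal N(0,1)$ and $d\sim\mathcal N(v,2)$. Here $f$ is the $\mathcal N(0,2)$ density.

Model G is the bivariate spiked limit of Paindaveine, Remy and Verdebout (2020). In the next lemma, $q$, $J_y$ and $c$ are defined with $f$ in place of $f_\nu$, and $J_y$ is supported on $x<y$.

**Lemma B.2.** *In both models, ${\rm P}[x>c(y)]>\alpha$ for all large $v$.*

**Proof.** Given $(d,y)$, the density of $x$ is proportional to
$$
J_y(x)w(x)\,\mathbb I[x<d],\qquad w(x):=\Big(\frac{y-x}{d-x}\Big)^{1/2}.
$$
In Model W, this is (2.1). In Model G, it follows by changing variables, using $N=x+y-d$, $g^2=(d-x)(y-d)$ and $N^2+2g^2=x^2+y^2-d^2$.

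The estimates below hold for large $d$, uniformly in $y>d$. Since $c(y)\uparrow q$, the number $c=c(y)$ is then bounded and smaller than $d$. Splitting the integral at $d/2$ shows that $\int_{x<d}J_yw$ lies between two positive multiples of $y/\sqrt d$.

Since $\int(\mathbb I[x>c]-\alpha)J_y=0$, we have
$$
\int_{x<d}(\mathbb I[x>c]-\alpha)J_yw=\int_{x<d}(\mathbb I[x>c]-\alpha)(w-w(c))J_y-(1-\alpha)w(c)\int_d^yJ_y .
$$
The subtracted term is at most $C(y/\sqrt d)\int_d^\infty f$. The first integrand on the right is nonnegative, because $w$ is increasing. For $x\in[q+1,q+2]$,
$$
1-\frac{w(c)}{w(x)}\ge\frac12\Big(1-\frac{w(c)^2}{w(x)^2}\Big)=\frac{(x-c)(y-d)}{2(d-c)(y-x)}\ge\frac{y-d}{Cdy},
$$
and $J_yw\ge y/(C\sqrt d)$ on that interval. It follows that
$$
{\rm P}[x>c(y)\mid d,y]-\alpha\ge\frac{y-d}{Cdy}-C\int_d^\infty f. \tag{B.1}
$$

As $v\to\infty$, both $\int_{v/2}^\infty f$ and the probability that $d\notin[v/2,2v]$ are exponentially small. We have $y-d\ge g_1^2$ in Model W and $y-d=g^2/(d-x)$ in Model G. In both cases, $(y-d)/(dy)\ge1/(Cv^3)$ with probability bounded away from zero. Taking expectations, the polynomial term in (B.1) dominates. ∎

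**Proof of Theorem 3.2.** *Upper bound.* By (Z1), the null density of $\ell_0$ given $\ell_1,\dots,\ell_m$ is proportional to $J_{\ell_1}(x)R(x)$, where
$$
R(x):=(\ell_1-x)^{1/2}\prod_{j=2}^m(\ell_j-x)\;F(x,\ell_1,\dots,\ell_m).
$$
Let $0<x<x'<\ell_1$. By (Z2), the function $z\mapsto F(x+z_0,\dots,x+z_m)$ is a nonnegative combination of polynomials $P_\mu$ with at most $m$ nonzero parts. Apply Lemma B.1 termwise, with $u=x'-x$ and $r_j=\ell_j-x$. This gives $R(x')\le KR(x)$.

Multiply by $J_{\ell_1}(x)J_{\ell_1}(x')$ and integrate over $x<c(\ell_1)<x'$. The conditional rejection probability $p_1$ satisfies $(1-\alpha)p_1\le K\alpha(1-p_1)$, which is the stated bound.

*Reduction to $m=1$.* Split $\Xi=(\Xi_1,\Xi_2)$, where $\Xi_1$ has two columns, with noncentralities $0$ and $\kappa_1$. Let $\Xi_2$ have mean $tE$, where $E$ has orthonormal columns orthogonal to the mean of $\Xi_1$. As $t\to\infty$ with the noise fixed, block inversion gives
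$$
(\Xi'\Xi)^{-1}\to\operatorname{diag}\big((\Xi_1'(I-EE')\Xi_1)^{-1},\,0\big).
$$
So $(\ell_0,\ell_1)$ converges to the pair in Model W with the same $\nu$, as in Proposition 1 of HW. The rejection regions in the theorem are open. Their size for any $m$ is therefore at least their probability in Model W, and Lemma B.2 completes the proof of (i).

*Proof of (ii).* Let $c_G$ be the critical value function of Model G. Fix $v$ and $\alpha'$ such that ${\rm P}[x>c_G(y)]>\alpha'>\alpha$ in that model. Take $m=1$, $M'M=\operatorname{diag}(0,v\sqrt\nu)$ and $\nu\to\infty$. By the central limit theorem, $(\Xi'\Xi-\nu I_2)/\sqrt\nu$ converges weakly to the matrix of Model G.

The variable $X_\nu:=(\chi^2_\nu-\nu)/\sqrt\nu$ is bounded in $L^2$ and converges weakly to $\mathcal N(0,2)$. Hence, if $y_\nu\to y$, then ${\rm E}[(y_\nu-X_\nu)_+^{1/2}\,\mathbb I[X_\nu\le t]]$ converges to its Gaussian counterpart for every $t\le\infty$. Consequently,
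$$
\frac{c(\nu+\sqrt\nu\,y_\nu)-\nu}{\sqrt\nu}\to c_G(y).
$$
By the extended continuous mapping theorem, $(\ell_0-c(\ell_1+\epsilon_\nu)-\epsilon_\nu)/\sqrt\nu$ converges weakly to $x-c_G(y)$. The rejection probability thus exceeds $\alpha'$ for large $\nu$. The reduction above extends the conclusion to all $m$. ∎

**Proof of Theorem 3.3.** (i) By interlacing,
$$
c_*(d)\le c_*(\ell_1,\dots,\ell_m)\le t_+:=c_*(d_2,\dots,d_m,\infty)\le q. \tag{B.2}
$$
Since ${\rm P}[\ell_0>c_*(d)\mid d]=\alpha$, the first inequality gives ${\rm E}[\phi_*\mid d]\le\alpha$. As $\phi_*\ge\phi_{\chi^2}$, the size is $\alpha$.

Let $d_1>q$, and put $Y:=t_+(1+\sum_{j\ge2}g_j^2/(d_j-t_+))$. Then ${\rm P}[Q>Y\mid d]=\alpha$ and $\tau(t_+)\le Y(1+g_1^2/(d_1-q))$. Stirling's inequality gives $\sup_ttf_\nu(t)\le\sqrt{\nu/(4\pi)}$. Hence ${\rm P}[t<Q\le t(1+h)]\le h\sqrt{\nu/(4\pi)}$ for all $t,h>0$. Conditioning on $g$, we obtain
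$$
{\rm P}[Q>\tau(t_+)\mid d]\ge\alpha-\frac{\sqrt{\nu/(4\pi)}}{d_1-q}. \tag{B.3}
$$
By (B.2), $\phi_*$ rejects on this event, which proves (3.2).

(ii) The comparison with $q$ is immediate. Let $j\ge3$ and $y:=\ell_j$, so that $c_*(\ell_1,\dots,\ell_m)\le c_*(y,y,y,\infty,\dots,\infty)$. For fixed $y$, the latter is the $(1-\alpha)$-quantile of the smaller of the two solutions $x<x_+$ of
$$
1=\frac{\chi^2_\nu}t+\frac{\chi^2_3}{t-y}.
$$
The change of variables in Appendix A shows that, given $x_+$, the density of $x$ is proportional to $J_y(x)(x_+-x)$. The last factor is strictly decreasing, so the quantile is strictly smaller than $c(y)$. ∎

## Appendix C. Technical proofs for Section 4

Write ${\rm E}[\xi]=\sqrt{\kappa_0}\,e$, where $e$ is a unit vector orthogonal to the columns of ${\rm E}[T]$, and put $a_j:=u_j'e$. Given $T$, the variables $g$ and $Q$ are independent, with
$$
g\sim\mathcal N(\sqrt{\kappa_0}\,a,I_m),\qquad Q\sim\chi^2_\nu\big(\kappa_0(1-\|a\|^2)\big). \tag{C.1}
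$$
Moreover, $\|a\|^2\le\min(1,\|T'e\|^2/d_1)$, and $\|T'e\|^2\sim\chi^2_m$. Weyl's inequality gives
$$
|d_j^{1/2}-\kappa_j^{1/2}|\le\|T-{\rm E}[T]\|,\qquad|\ell_j^{1/2}-\kappa_j^{1/2}|\le\|\Xi-M\|. \tag{C.2}
$$

**Proof of Theorem 4.1.** Put $\epsilon:=1/\kappa_1$ and $\mathcal G:=\{d_1\ge\kappa_1/4\}$. By (C.2), ${\rm P}[\mathcal G^c]$ is exponentially small in $\kappa_1$. The subscript $0$ refers to the null point $M(I-\theta\theta')$, under which $T$ has the same law as under $M$. We abbreviate $c_*(\ell_1,\dots,\ell_m)$ to $c_*(\ell)$.

*Step 1: critical values.* Taylor's formula gives, uniformly in $t\in[q/2,q]$,
$$
\Psi(t;s)=\int_t^\infty f_\nu-tf_\nu(t)\sum_js_j^{-1}+O(\max_js_j^{-2}).
$$
The survival function of (1.1) has the same expansion, with $y^{-1}$ in place of the sum. This follows from $(1-x/y)_+^{1/2}=1-x/(2y)+O(x^2/y^2)$ and $\int_t^\infty(x-\nu)f_\nu(x)\,dx=2tf_\nu(t)$. Inverting,
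$$
c_*(s)=q-q\sum_js_j^{-1}+O(\max_js_j^{-2}),\qquad c(y)=q-q/y+O(y^{-2}). \tag{C.3}
$$

*Step 2: null rejection probability.* We have $\alpha-{\rm E}_0[\phi_*]={\rm P}_0[c_*(d)<\ell_0\le c_*(\ell)]$. On $\mathcal G$, this event implies $Q\le\tau(q)\le C(1+\|g\|^2)$. Since $0<\ell_j-d_j\le Q+\|g\|^2$, (C.3) then gives
$$
c_*(\ell)-c_*(d)\le C\epsilon^2(1+\|g\|^2).
$$
So $Q$ lies in an interval that starts at $\tau(c_*(d))\ge q/2$ and has length $C\epsilon^2(1+\|g\|^2)^2$. Since $Q$ is independent of $(d,g)$,
$$
\alpha-{\rm E}_0[\phi_*]=O(\epsilon^2). \tag{C.4}
$$

*Step 3: likelihood ratio.* Observing $\Xi'\Xi$ is equivalent to observing $(T'T,g,Q)$. Its likelihood ratio is $e^{-\kappa_0/2}L$, where
$$
L:={\rm E}_0[\exp(\sqrt{\kappa_0}\,e'\xi)\mid T'T,g,Q].
$$
Under ${\rm P}_0$, we have $e'\xi=a'g+\{(1-\|a\|^2)Q\}^{1/2}\omega$. Here $\omega$ is a coordinate of a uniform unit vector of $\mathbb R^\nu$, independent of $(T,g,Q)$. The reflection $T\mapsto(I-2ee')T$ preserves $T'T$ and the law of $T$, and it changes the sign of $a$. Hence, with $H(t):={\rm E}[\cosh(\sqrt{\kappa_0t}\,\omega)]$,
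$$
L={\rm E}_0\big[\cosh(\sqrt{\kappa_0}\,a'g)\,H((1-\|a\|^2)Q)\mid T'T,g,Q\big].
$$
The function $H$ is a power series with positive coefficients. So $H'\ge H'(0)>0$ on $[0,\infty)$, and $H(t)+H'(t)\le Ce^{C\sqrt t}$. Also, $0\le\cosh(\sqrt{\kappa_0}\,a'g)-1\le\|a\|^2\cosh(\sqrt{\kappa_0}\|g\|)$. It follows that
$$
|L-H(Q)|\le C\delta\,e^{C(\|g\|+\sqrt Q)},\qquad\delta:={\rm E}[\|a\|^2\mid T'T], \tag{C.5}
$$
and ${\rm E}[\delta^2]\le{\rm E}[\|a\|^4]=O(\epsilon^2)$.

*Step 4: proof of (i).* Clearly ${\rm E}[\phi_*]\le\bar\beta(M)$. Let $\phi$ be based on $\Xi'\Xi$, with ${\rm E}_0[\phi]\le\alpha$, and let $\mathcal D$ be the event $\phi_*\ne\mathbb I[L>H(q)]$. Then
$$
e^{\kappa_0/2}\,{\rm E}[\phi-\phi_*]\le{\rm E}_0\big[|L-H(q)|\,\mathbb I[\mathcal D]\big]+H(q)(\alpha-{\rm E}_0[\phi_*]).
$$
The last term is $O(\epsilon^2)$ by (C.4). The contribution of $\mathcal G^c$ to the first term is $O({\rm P}[\mathcal G^c])$.

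On $\mathcal D\cap\mathcal G$, one of $\phi_*$ and $\mathbb I[L>H(q)]$ differs from $\mathbb I[Q>q]$. In the first case,
$$
|Q-q|\le|\tau(c_*(\ell))-q|\le C\epsilon(1+\|g\|^2).
$$
In the second case, $H'(0)|Q-q|\le|L-H(Q)|$. Put $Y:=(\epsilon+\delta)e^{C\|g\|}$. By (C.5), in either case both $|Q-q|$ and $|L-H(q)|$ are at most $CYe^{C\sqrt Q}$.

Under ${\rm P}_0$, the variable $Y$ is independent of $Q$, and
$$
\int f_\nu(t)\,e^{C\sqrt t}\,\mathbb I\big[|t-q|\le CYe^{C\sqrt t}\big]\,dt=O(Y).
$$
Indeed, on $|t-q|\le q/2$, the integrand is bounded and is supported on a set of length $O(Y)$. Elsewhere, the indicator is at most $2CYe^{C\sqrt t}/q$. The contribution of $\mathcal D\cap\mathcal G$ is therefore $O({\rm E}_0[Y^2])=O(\epsilon^2)$, which proves (i).

*Step 5: proof of (ii).* Associate with $\phi_*$, $\phi_j$ and $\phi_{\chi^2}$ the sets $\mathcal I=\{1,\dots,m\}$, $\{j\}$ and $\emptyset$. The event $\|\Xi-M\|\le\log\kappa_1$ has probability $1-o(\epsilon)$. On it, Lemma 2.1(i), (C.2) and (C.3) show that each test rejects if and only if
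$$
Q>q+q\sum_{i=1}^m\frac{g_i^2-\mathbb I[i\in\mathcal I]}{\kappa_i}+o(\epsilon),
$$
with a uniform remainder. In (C.1), $a\to0$ in probability. The conditional density of $Q$ is bounded on $[q/2,\infty)$ and is jointly continuous in its argument and in $a$. By dominated convergence, the power is
$$
{\rm P}[Q>q]-qf_{\nu,\kappa_0}(q)\sum_{i\notin\mathcal I}\kappa_i^{-1}+o(\epsilon).
$$
Subtracting the expression for $\phi_*$ and using (i) gives (ii). ∎

**Proof of Theorem 4.2.** We have ${\rm P}[\|T-{\rm E}[T]\|>\sqrt k+\sqrt m+t]\le e^{-t^2/2}$ (Davidson and Szarek, 2001). By (C.2), with probability tending to one, $d_1\ge(\sqrt{10}-2)^2k>4k/3$ and $d_m\le Ck$. We work on this event. Since $q=\nu+O(\sqrt k)$, part (i) follows from Theorem 3.3(i).

(ii) By (B.2), $\phi_*$ rejects when $\Delta:=Q-\tau(t_+)>0$. The weights $t_+/(d_j-t_+)$ are bounded and $\kappa_0\le\kappa_m=O(k)$. So the variance of $\Delta$ given $T$ is $O(k)$, both under the null and under the alternative. By (B.3) and Chebyshev's inequality, its conditional null mean is at least $-C\sqrt k$. By (C.1), the alternative increases this mean by
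$$
\kappa_0\Big(1-\sum_j\frac{d_ja_j^2}{d_j-t_+}\Big)\ge\kappa_0\Big(1-\frac{\|T'e\|^2}{d_1-q}\Big).
$$
Here $\|T'e\|^2=m+o_{\rm P}(k)$ and $d_1-q\ge m+k/3-o(k)$. The increase is therefore at least $\kappa_0/5$ with probability tending to one. Chebyshev's inequality gives ${\rm P}[\Delta>0]\to1$.

(iii) By (C.1), $Q=\nu+o_{\rm P}(k)$ and $\|g\|^2=m+o_{\rm P}(k)$. Since $Q=\tau(\ell_0)\ge\ell_0(1+\|g\|^2/d_m)$, there is $\eta>0$ such that $\ell_0\le(1-\eta)\nu$ with probability tending to one.

All the critical values concerned are at least $c(4\nu/3)$. Because ${\rm P}[\chi^2_\nu\le\nu]\ge\frac12$, the normalized version of $J_{4\nu/3}$ is at most $4f_\nu$. Its mass below $(1-\eta)\nu$ thus tends to zero. Hence $c(4\nu/3)>(1-\eta)\nu$ for large $k$. ∎

## Appendix D. Technical proofs for Section 5

**Proof of Theorem 5.1.** *Level.* The $h_j$ are invariant under $(\Xi,S)\mapsto(\Xi A,A'SA)$ for invertible $A$. Under $\mathcal H_0$, we may therefore take $\Sigma=I$ and $\Xi=(\xi,T)$, where $\xi$ has $p-r$ columns and mean zero. Partition $S$ accordingly and put $H:=TS_{22}^{-1}T'$. Block inversion gives
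$$
\Xi S^{-1}\Xi'=H+(\xi-TS_{22}^{-1}S_{21})\,S_{11\cdot2}^{-1}\,(\xi-TS_{22}^{-1}S_{21})'. \tag{D.1}
$$
Given $(T,S_{22})$, the columns of $\xi-TS_{22}^{-1}S_{21}$ are i.i.d. $\mathcal N(0,I+H)$. They are independent of the Schur complement $S_{11\cdot2}\sim\mathcal W_{p-r}(n-r,I)$. So, given $H$, the matrix $I+\Xi S^{-1}\Xi'$ is distributed as $(I+H)^{1/2}B(I+H)^{1/2}$.

Let $d_1\ge\dots\ge d_r$ be the nonzero eigenvalues of $H$. The law of $B$ is orthogonally invariant, so $U$ is distributed as $U^*(d)$ given $d$. By Weyl's monotonicity theorem, $U^*(s)$ and $c_U(s)$ are nondecreasing in $s$, and (D.1) gives $h_j\ge d_j$ for $j\le r$. Hence
$$
{\rm P}[U>c_U(h_1,\dots,h_r)]\le{\rm P}[U>c_U(d)]\le\alpha .
$$

*The constant critical value.* Let $G_1$ consist of the first $r$ rows of $G$, and $G_2$ of the others. As all $s_j\to\infty$, the $k-r$ eigenvalues entering $U^*(s)$ increase to those of
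$$
\big((B^{-1})_{22}\big)^{-1}-I=G_2(S_0+G_1'G_1)^{-1}G_2'. \tag{D.2}
$$
Call the resulting statistic $U^*(\infty)$. It has a continuous law, which bounds the null law of $U$ and is its limit as the $r$ noncentralities diverge. So $\bar c_U$ is its $(1-\alpha)$-quantile, as in Schott (1984), and the test $U>\bar c_U$ has size $\alpha$. Since $c_U\le\bar c_U$, our test has size $\alpha$ too.

*Strictness.* Fix $s$, and let $\bar h>0$ be the largest eigenvalue of (D.2). Suppose that $U^*(s)=U^*(\infty)$. By monotonicity, the polynomial $s'\mapsto\det((I+D_{s'})B-(1+\bar h)I)$ then vanishes for all $s'\ge s$, hence identically. Taking $s'=(-1,\dots,-1)$ shows that $\bar h$ is an eigenvalue of $G_2S_0^{-1}G_2'$.

This last event, $\mathcal E$ say, has probability zero. Indeed, every nonzero eigenvalue $h$ of $G_2S_0^{-1}G_2'$ is almost surely simple, so $G_2'G_2-hS_0$ has a one-dimensional kernel. Then $\det(G_2'G_2-hS_0-hG_1'G_1)$ is a nonzero polynomial in $G_1$, as one sees by giving $G_1$ a single nonzero row in that kernel. Thus $U^*(s)<U^*(\infty)$ almost surely.

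Now take a point outside $\mathcal E$ at which $G_2$ has full rank. Rescaling $G_2$ keeps it outside $\mathcal E$ and lets us reach $U^*(s)<U^*(\infty)=\bar c_U$. A slightly larger scale gives $U^*(s)<\bar c_U<U^*(\infty)$. By continuity, these inequalities hold on an open set, which has positive probability. Consequently,
$$
{\rm P}[U^*(s)<\bar c_U]>{\rm P}[U^*(\infty)\le\bar c_U]=1-\alpha,
$$
and so $c_U(s)<\bar c_U$. ∎
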